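\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\db}{\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Six-manifolds with skew-symmetric Nijenhuis tensor]{Almost Hermitian six-manifolds with skew-symmetric Nijenhuis tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Bryant's problem on the local generality of quasi-integrable $\mathrm U(3)$-structures, that is, of almost Hermitian structures in dimension six with totally skew-symmetric Nijenhuis tensor. We prove that once his third-order obstruction is taken into account, no further obstruction occurs. The non-integrable structures are governed by an involutive second-order system and, in Cartan's count, depend on five functions of six variables up to diffeomorphism. Moreover, we construct compact non-integrable examples with non-zero first Chern class. On a Fano threefold, a Hermitian metric is a limit of such structures if and only if it is conformally balanced.
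\end{abstract}
\maketitle

\section{Introduction}

A basic problem in six-dimensional almost complex geometry, raised by R.~Bryant \cite[Section 1]{Bry06}, is to determine the local generality of quasi-integrable $\mathrm U(3)$-structures.

An almost Hermitian structure $(J,\omega)$ on a six-manifold is called \emph{quasi-integrable} if its Nijenhuis tensor is totally skew-symmetric. These structures form the Gray--Hervella class $\mathcal W_1\oplus\mathcal W_3\oplus\mathcal W_4$ \cite{GH80}, which contains the Hermitian and the nearly K\"ahler structures. They are exactly the ones admitting a Hermitian connection with skew-symmetric torsion \cite[Theorem 10.1]{FI02}. Bryant singled them out because on them the Hermitian--Yang--Mills equations behave locally as well as on a complex manifold. They were also studied in \cite{AFS05,Nag10,Ver08}.

Quasi-integrability is a system of $16$ first-order equations in $27$ unknowns. Bryant proved that the Nijenhuis tensor of a solution is a pseudo-holomorphic section of a line bundle. He also discovered that the system is not formally integrable, since an obstruction appears at third order. He left open whether this is the only third-order obstruction, and whether others arise at higher order. He further expected that, for $k\ge3$, the non-integrable solutions have fewer $k$-jets than the integrable ones.

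Let $\theta$ be the Lee form, defined by $d\omega^2=\theta\wedge\omega^2$. In our notation, the third-order obstruction says that $d\theta$ has type $(1,1)$ wherever the Nijenhuis tensor is non-zero. We therefore consider the second-order system
\begin{equation}\tag{$\cR$}
(J,\omega)\ \text{is quasi-integrable},\qquad (d\theta)^{0,2}=0.
\end{equation}
We denote by $\cR_k(p)$ the set of $k$-jets at a point $p$ which satisfy all those derivatives of these equations that have order at most $k$. Our main result answers Bryant's questions.

\begin{thm}\label{main}
Let $p$ be a point of a six-manifold and let $k\ge0$.
\begin{enumerate}
\item[\normalfont(i)] The system $\cR$ is formally integrable and involutive, with Cartan characters
$$(s_1,\dots,s_6)=(146,119,92,63,34,11).$$
\item[\normalfont(ii)] The set $\cR_k(p)$ consists exactly of the $k$-jets of non-integrable quasi-integrable structures on connected neighbourhoods of $p$. Each of its elements is the jet of a real-analytic structure of this kind.
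\item[\normalfont(iii)] The set $\cR_k(p)$ is a manifold of dimension
$$27\binom{k+6}6-16\binom{k+5}6-6\binom{k+4}6+8\binom{k+3}6-2\binom{k+2}6.$$
This is smaller than the dimension of the space of $k$-jets at $p$ of Hermitian structures if and only if $k\ge3$.
\end{enumerate}
\end{thm}

Diffeomorphisms account for six of the $s_6=11$ arbitrary functions. In Cartan's count, the non-integrable structures thus depend on five functions of six variables, against nine for the Hermitian ones.

Theorem~\ref{main} applies also at the zeros of the Nijenhuis tensor. As Bryant points out, such zeros are the main difficulty for a global existence theory, and they must occur whenever $c_1(J)\neq0$. We know of no earlier compact connected quasi-integrable structure whose Nijenhuis tensor vanishes somewhere but not everywhere. Our second result provides many.

\begin{thm}\label{fano}
Let $(X,J)$ be a smooth Fano threefold with a Hermitian metric $\omega$. Then $(J,\omega)$ is a $C^\infty$-limit of non-integrable quasi-integrable structures if and only if $\omega$ is conformally balanced.
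\end{thm}

The existence part is a special case of the following statement.

\begin{thm}\label{proj}
Let $(X,J)$ be a smooth projective threefold, let $D\subset X$ be an anticanonical divisor which is a smooth K3 surface, and let $\omega$ be a balanced metric on $X$. The following conditions are equivalent:
\begin{enumerate}
\item[\normalfont(i)] the form $\omega^2$ is exact on $X\setminus D$;
\item[\normalfont(ii)] there is a smooth family $(J_\e,\omega_\e)$ of balanced quasi-integrable structures, equal to $(J,\omega)$ at $\e=0$, such that for $\e\ne0$ the Nijenhuis tensor of $J_\e$ vanishes exactly on $D$.
\end{enumerate}
\end{thm}

To prove Theorem~\ref{main}, we write the equations in terms of a $(3,0)$-form and of $\omega^2$, and derive from $d^2=0$ two identities valid for every almost Hermitian structure. We then show that the leading parts of these identities are the only compatibility conditions of the linearized system. It follows that every finite jet of a solution can be extended. The same linear computation gives a free resolution of the symbol, from which we read off the involutivity and the dimensions.

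For Theorem~\ref{proj}, we look for a decomposable complex $3$-form with a pole along $D$ whose differential is smooth, real and positive. Without the pole, this is the known construction from a closed stable $3$-form. We refer to \cite{Hit00,Bry06}, and to the mean convex $\mathrm{SL}(3,\mathbb C)$-structures of Donaldson \cite{Don18}. Starting from the meromorphic volume form of $X$, we vary its residue by the local Torelli theorem, and then restore decomposability by a pointwise correction which is smooth across $D$. The divisor plays a role similar to the one it has in Hitchin's bihermitian metrics on del Pezzo surfaces \cite{Hit07}. Its smoothness is needed only for the global construction. Locally, any hypersurface singularity can occur (Proposition~\ref{sing}).

Section~\ref{s:prel} fixes the notation and recalls what we need from the formal theory of differential equations. The two identities are proved in Section~\ref{s:id}, and the linearized system is treated in Section~\ref{s:lin}. Theorem~\ref{main} is proved in Section~\ref{s:loc}. The last two sections construct structures with prescribed zero set, first locally and then on projective threefolds.

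\section{Preliminaries}\label{s:prel}

We first express the system $\cR$ through differential forms. We then state the two general results on overdetermined systems used in the proof of Theorem~\ref{main}.

\subsection{Almost Hermitian six-manifolds}
By a \emph{complex volume form} we mean a decomposable complex $3$-form $\Omega$ with $\Omega\wedge\bar\Omega\ne0$. It has type $(3,0)$ for exactly one almost complex structure.

Let $(J,\omega)$ be an almost Hermitian structure and put $\sigma:=\frac12\omega^2$. The map $\omega\mapsto\sigma$ is a diffeomorphism from positive $(1,1)$-forms onto positive $(2,2)$-forms \cite{Mic82}. Wedging with $\sigma$ is an isomorphism from $1$-forms to $5$-forms, so the Lee form is well defined. It satisfies
\begin{equation}\label{lee}
d\sigma=\theta\wedge\sigma,\qquad d\theta\wedge\sigma=0,
\end{equation}
the second equation being the derivative of the first. The structure is called \emph{balanced} if $\theta=0$.

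Let $\Omega$ be a local nowhere vanishing $(3,0)$-form. Its differential has components of type $(3,1)$ and $(2,2)$ only. We can thus write uniquely
\begin{equation}\label{dOmega}
d\Omega=(\theta+\kappa)\wedge\Omega+\lambda\sigma+A,
\end{equation}
where $\kappa$ is a $(0,1)$-form, $\lambda$ is a complex function, and $A$ is a complex $(2,2)$-form with $A\wedge\omega=0$. We also set
$$B:=d\theta\wedge\Omega.$$
If $\Omega$ is multiplied by a function, then $\lambda$, $A$ and $B$ are multiplied by the same function.

To identify $A$, write $\omega=\frac i2\sum\alpha_j\wedge\bar\alpha_j$ and take $\Omega=\alpha_1\wedge\alpha_2\wedge\alpha_3$. Put $\hat\alpha_1:=\alpha_2\wedge\alpha_3$, and define $\hat\alpha_2,\hat\alpha_3$ cyclically. The Nijenhuis tensor is represented by the matrix $N$ with $(d\alpha_j)^{0,2}=\sum_lN_{jl}\,\overline{\hat\alpha_l}$, and it is totally skew-symmetric exactly when $N$ is scalar. Now
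$$(d\Omega)^{2,2}=\sum_{j,l}N_{jl}\,\hat\alpha_j\wedge\overline{\hat\alpha_l},\qquad \sigma=\frac14\sum_j\hat\alpha_j\wedge\overline{\hat\alpha_j}.$$
Hence $(J,\omega)$ is quasi-integrable if and only if $A=0$, and in this case the Nijenhuis tensor has the same zeros as $\lambda$. This condition is invariant under conformal changes of $\omega$. The system $\cR$ reads
$$A=0,\qquad B=0.$$

\subsection{Formally integrable systems}
Let $\cR_2$ be a second-order system for sections of a fibre bundle, with prolongations $\cR_k$ and symbols $g_k$. It is \emph{formally integrable} if the symbols have constant dimension and all the projections $\cR_{k+1}\to\cR_k$ are onto. The projections are then affine bundles modelled on $g_{k+1}$.

\begin{thm}[Goldschmidt \cite{Gol67}]\label{gold}
If $\cR_2$ is real-analytic and formally integrable, then every point of $\cR_k$, $k\ge2$, is the $k$-jet of a real-analytic local solution.
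\end{thm}

For a real vector space $E$, let $\cP_k(E)$ be the space of homogeneous polynomial maps $\mathbb R^6\to E$ of degree $k$, with $\cP_k(E)=0$ for $k<0$. Suppose that subspaces $g_k\subset\cP_k(W)$, $k\ge0$, have a direct sum which is stable under differentiation. Then $g^*:=\bigoplus g_k^*$ is a graded module over the polynomial ring $S$ of constant coefficient differential operators. The Spencer cohomology at $g_k\otimes\Lambda^j$ is dual to the part of degree $k+j$ of $\operatorname{Tor}^S_j(g^*,\mathbb R)$. Serre's criterion therefore takes the following form.

\begin{thm}[Serre, see {\cite[Appendix]{GS64}} and {\cite[Chapter VIII]{BCG91}}]\label{serre}
If $\operatorname{Tor}^S_j(g^*,\mathbb R)$ vanishes in degrees at least $j+2$ for every $j$, then $g_2$ is involutive. Its Cartan characters are then determined by
$$\sum_{l\ge0}\dim g_{2+l}\;t^l=\sum_{j=1}^6\frac{s_j}{(1-t)^j}.$$
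\end{thm}

A formally integrable system with involutive symbol is called \emph{involutive}.

\section{Two differential identities}\label{s:id}

In this section $(J,\omega)$ is an arbitrary almost Hermitian structure. We keep track of the terms containing $A$, because the identities will be applied to approximate solutions. Define a $5$-form $A'$ and a $(0,1)$-form $a$ by
\begin{equation}\label{defa}
A':=dA-(\theta+\kappa)\wedge A,\qquad a\wedge\sigma=-(A')^{2,3}.
\end{equation}

\begin{lem}\label{ident}
We have $a=\db\lambda-\lambda\kappa$, and
\begin{align}
(da-\kappa\wedge a)\wedge\Omega&=\lambda B+\lambda(A')^{3,2}-\partial\lambda\wedge A,\label{id1}\\
dB&=(\theta+\kappa)\wedge B+d\theta\wedge A.\label{id2}
\end{align}
\end{lem}

\begin{proof}
Put $\nu:=d\lambda-\lambda\kappa$, so that $\nu^{1,0}=\partial\lambda$. Differentiating \eqref{dOmega} and using \eqref{lee}, we find
$$0=B+d\kappa\wedge\Omega+\nu\wedge\sigma+A'.$$
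The first two terms have type $(3,2)$. The $(2,3)$-part of the equation therefore gives $\nu^{0,1}=a$, which is the first claim. The $(3,2)$-part gives
\begin{equation}\label{32}
d\kappa\wedge\Omega+\partial\lambda\wedge\sigma=-B-(A')^{3,2}.
\end{equation}
Next, differentiating $\partial\lambda\wedge\Omega=0$ yields
$$d\partial\lambda\wedge\Omega=\partial\lambda\wedge(\lambda\sigma+A).$$
We wedge the identity $d\nu=\kappa\wedge\nu-\lambda\,d\kappa$ with $\Omega$ and substitute $\nu=\partial\lambda+a$. The result is
$$da\wedge\Omega+\partial\lambda\wedge(\lambda\sigma+A)=\kappa\wedge a\wedge\Omega-\lambda\,d\kappa\wedge\Omega.$$
Together with \eqref{32}, this proves \eqref{id1}. Finally, $dB=d\theta\wedge d\Omega$, so \eqref{id2} follows from \eqref{lee} and \eqref{dOmega}.
\end{proof}

For a quasi-integrable structure, the lemma gives
\begin{equation}\label{onshell}
\db\lambda=\lambda\kappa,\qquad \lambda B=0.
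\end{equation}
The first equation is Bryant's pseudo-holomorphicity of the Nijenhuis tensor. He deduces from it that, on a connected manifold, this tensor either vanishes identically or has a nowhere dense zero set \cite[Section 4]{Bry06}. With the second equation, we obtain the following.

\begin{prop}\label{nec}
Every non-integrable quasi-integrable structure on a connected manifold is a solution of $\cR$.
\end{prop}

\section{The linearized system}\label{s:lin}

We now determine all the compatibility conditions of the symbol of $\cR$. We work on $\mathbb C^3$ with its standard constant tensors $J_0,\omega_0,\sigma_0,\Omega_0$. We freely use the Poincar\'e lemmas for $d$, $\partial$ and $\db$ on forms with homogeneous polynomial coefficients.

Let $W$ be the tangent space at $(J_0,\omega_0)$ to the manifold $\mathrm{GL}(6,\mathbb R)/\mathrm U(3)$ of linear Hermitian structures. A variation of $J_0$ is equivalent to the $(2,1)$-part $b$ of the corresponding variation of $\Omega_0$. With $J_0$ fixed, a variation of $\omega_0$ is equivalent to a real $(2,2)$-form, the variation of $\sigma_0$. Hence
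$$W=\Lambda^{2,1}\oplus\Lambda^{2,2}_{\mathbb R}.$$
The variation of $\sigma_0$ in the direction $(b,h)$ is $h+m(b)$, where $m(b)$ is real, has type $(3,1)+(1,3)$, and depends $\mathbb R$-linearly on $b$. We will not need its expression.

Let $\Lambda^{2,2}_\circ$ be the space of complex $(2,2)$-forms annihilated by wedging with $\omega_0$, and denote by a subscript $\circ$ the projection onto it along $\mathbb C\sigma_0$. Define a real $1$-form $\vartheta(b,h)$ and a $(0,1)$-form $a_0(A)$ by
$$\vartheta(b,h)\wedge\sigma_0=d\big(h+m(b)\big),\qquad a_0(A)\wedge\sigma_0=-\db A.$$

\begin{lem}\label{solve}
Let $k\ge0$.
\begin{enumerate}
\item[\normalfont(i)] A form $A\in\cP_k(\Lambda^{2,2}_\circ)$ equals $(\db b)_\circ$ for some $b\in\cP_{k+1}(\Lambda^{2,1})$ if and only if $da_0(A)\wedge\Omega_0=0$.
\item[\normalfont(ii)] For every $b\in\cP_{k+1}(\Lambda^{2,1})$ and every closed $B\in\cP_{k-1}(\Lambda^{3,2})$, there is a form $h\in\cP_{k+1}(\Lambda^{2,2}_{\mathbb R})$ such that $d\vartheta(b,h)\wedge\Omega_0=B$.
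\end{enumerate}
\end{lem}

\begin{proof}
(i) The form $A$ equals some $(\db b)_\circ$ exactly when $\lambda\sigma_0+A$ is $\db$-closed for some $\lambda\in\cP_k(\mathbb C)$, that is, when $a_0(A)=\db\lambda$. Such a $\lambda$ exists if and only if $\db a_0(A)=0$.

(ii) The contribution $d\vartheta(b,0)\wedge\Omega_0$ is closed, so we may assume $b=0$. Write $B=\beta\wedge\Omega_0$ with $\beta$ of type $(0,2)$. Then $\db\beta=0$, so $\beta=\db c$ with $c\in\cP_k(\Lambda^{0,1})$. For every real polynomial $u\in\cP_{k+1}(\mathbb R)$, the real form
$$\vartheta:=c+\bar c+i(\db-\partial)u$$
satisfies $d\vartheta\wedge\Omega_0=B$. Since the Laplacian maps $\cP_{k+1}(\mathbb R)$ onto $\cP_{k-1}(\mathbb R)$, we can choose $u$ so that $d\vartheta\wedge\sigma_0=0$. Then $\vartheta\wedge\sigma_0=dw$ for a real $4$-form $w$ with coefficients of degree $k+1$. The component $w^{3,1}$ is $\partial$-closed for type reasons, so $w^{3,1}=\partial v$ with $v\in\cP_{k+2}(\Lambda^{2,1})$. The form $h:=w-dv-d\bar v$ is real of type $(2,2)$, and $dh=\vartheta\wedge\sigma_0$.
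\end{proof}

Consider the constant coefficient operators
\begin{align*}
\ell_0(b,h)&:=\big((\db b)_\circ,\ d\vartheta(b,h)\wedge\Omega_0\big),\\
\ell_1(A,B)&:=\big(da_0(A)\wedge\Omega_0,\ dB\big),\\
\ell_2(C,E)&:=dC,
\end{align*}
and let $g_k$ be the kernel of $\ell_0$ on $\cP_k(W)$.

\begin{prop}\label{exact}
For every $k$, the following sequence is exact:
\begin{multline*}
0\to g_{k+1}\to\cP_{k+1}(W)\xrightarrow{\ \ell_0\ }\cP_k(\Lambda^{2,2}_\circ)\oplus\cP_{k-1}(\Lambda^{3,2})\\
\xrightarrow{\ \ell_1\ }\cP_{k-2}(\Lambda^{3,2}\oplus\Lambda^{3,3})\xrightarrow{\ \ell_2\ }\cP_{k-3}(\Lambda^{3,3})\to0.
\end{multline*}
\end{prop}

\begin{proof}
Lemma~\ref{solve} says that $\operatorname{im}\ell_0=\ker\ell_1$, and clearly $\ell_2\ell_1=0$. Every polynomial $(3,3)$-form is the differential of a $(3,2)$-form. Thus $\ell_2$ is onto, and every pair $(0,E)$ lies in the image of $\ell_1$.

It remains to treat $(C,0)$ with $dC=0$. As in the proof of Lemma~\ref{solve}(ii), $C=dc\wedge\Omega_0$ with $c\in\cP_{k-1}(\Lambda^{0,1})$. The form $c\wedge\sigma_0$ has type $(2,3)$, so it equals $-\db(\lambda\sigma_0+A)$ for some $\lambda\in\cP_k(\mathbb C)$ and $A\in\cP_k(\Lambda^{2,2}_\circ)$. Then $a_0(A)=c+\db\lambda$, and $\ell_1(A,0)=(C,0)$.
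\end{proof}

The spaces $W$, $\Lambda^{2,2}_\circ$, $\Lambda^{3,2}$ and $\Lambda^{3,3}$ have real dimensions $27$, $16$, $6$ and $2$. Dualizing, we obtain the graded free resolution
\begin{equation}\label{res}
0\to S(-4)^2\to S(-3)^8\to S(-1)^{16}\oplus S(-2)^6\to S^{27}\to g^*\to0.
\end{equation}
In particular,
\begin{equation}\label{hilb}
\sum_{k\ge0}\dim g_k\;t^k=\frac{P(t)}{(1-t)^6},\qquad P(t):=27-16t-6t^2+8t^3-2t^4.
\end{equation}

\section{The local generality}\label{s:loc}

In this section we combine Lemmas~\ref{ident} and~\ref{solve} to prove Theorem~\ref{main}.

We use coordinates centred at $p$, and write $T=O(r^k)$ if the smooth tensor $T$ has vanishing $(k-1)$-jet at $p$. For $k\le0$ this is no condition. Thus $\cR_k(p)$ is the set of $k$-jets of almost Hermitian structures with
$$A=O(r^k),\qquad B=O(r^{k-1}).$$

\begin{prop}\label{extend}
Let $k\ge0$.
\begin{enumerate}
\item[\normalfont(i)] A $k$-jet with $A=O(r^k)$ extends to a $(k+1)$-jet with $A=O(r^{k+1})$ if and only if $\lambda B=O(r^{k-1})$.
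\item[\normalfont(ii)] The projection $\cR_{k+1}(p)\to\cR_k(p)$ is onto, and its fibres are affine spaces modelled on $g_{k+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Represent the given jet by a smooth structure $(J,\omega)$. After a linear change of coordinates, $J,\omega,\Omega$ take their standard values at $p$.

The $(k+1)$-jets above the given jet form an affine space modelled on $\cP_{k+1}(W)$. If we move the $(k+1)$-jet of $(J,\omega)$ by $(b,h)$, then the new structure has forms
$$\tilde\Omega=\Omega+b+O(r^{k+2}),\qquad\tilde\sigma=\sigma+h+m(b)+O(r^{k+2}).$$
The type projections change by $O(r^{k+1})$. By \eqref{lee}, the Lee form changes by $\vartheta(b,h)+O(r^{k+1})$. Using \eqref{dOmega}, we obtain
\begin{equation}\label{change}
\begin{aligned}
\tilde A&=A+(\db b)_\circ+O(r^{k+1}),\\
\tilde B&=B+d\vartheta(b,h)\wedge\Omega_0+O(r^{k}),\\
(\tilde\lambda-\lambda)\sigma_0&=\db b-(\db b)_\circ+O(r^{k+1}).
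\end{aligned}
\end{equation}

(i) Let $A_k\in\cP_k(\Lambda^{2,2}_\circ)$ be the Taylor term of degree $k$ of $A$. By \eqref{change} and Lemma~\ref{solve}(i), the jet extends if and only if $da_0(A_k)\wedge\Omega_0=0$. For $k\le1$ this holds for degree reasons. Let $k\ge2$. By \eqref{defa},
$$A'=dA_k+O(r^k),\qquad a=a_0(A_k)+O(r^k).$$
In particular $A'$ and $a$ are $O(r^{k-1})$, and \eqref{id1} becomes
$$da_0(A_k)\wedge\Omega_0=\lambda B+O(r^{k-1}).$$
The left-hand side is homogeneous of degree $k-2$, so it vanishes exactly when $\lambda B=O(r^{k-1})$.

(ii) Now assume also that $B=O(r^{k-1})$. By (i), we can choose $b$ with $(\db b)_\circ=-A_k$. Let $B_{k-1}\in\cP_{k-1}(\Lambda^{3,2})$ be the Taylor term of degree $k-1$ of $B$. It is closed: for $k\le1$ this is trivial, and for $k\ge2$ it follows from \eqref{id2}, which gives $dB=O(r^{k-1})$. By Lemma~\ref{solve}(ii), we can choose $h$ with $d\vartheta(b,h)\wedge\Omega_0=-B_{k-1}$. According to \eqref{change}, the resulting jet lies in $\cR_{k+1}(p)$, and the possible choices of $(b,h)$ form a coset of $g_{k+1}$.
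\end{proof}

For $k=2$, part (i) shows that $\lambda B=0$ is the only third-order obstruction for the original system $A=0$. For larger $k$, it shows that the only obstructions are the derivatives of this equation.

\begin{proof}[Proof of Theorem~\ref{main}]
(i) By Proposition~\ref{exact}, the map $\ell_0$ is onto for $k=0,1$. In view of \eqref{change}, the $16+96+6$ real-analytic equations which define $\cR_2$ have independent differentials. Hence $\cR_2$ is a real-analytic system, its prolongations are the sets $\cR_k$, and its symbols at every point are isomorphic to the spaces $g_k$. It is formally integrable by Proposition~\ref{extend}(ii).

The $j$-th free module in \eqref{res}, counting $S^{27}$ as the zeroth, is generated in degrees at most $j+1$. Theorem~\ref{serre} therefore shows that $g_2$ is involutive. By the same theorem and \eqref{hilb}, $\sum s_j(1-t)^{-j}$ is the polar part at $t=1$ of $t^{-2}(1-t)^{-6}P(t)$. With $u=1-t$, we have
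$$\frac{P(t)}{t^2}=\frac{11+12u+6u^2-2u^4}{(1-u)^2}=11+34u+63u^2+92u^3+119u^4+146u^5+O(u^6),$$
which gives the stated characters.

(ii) One inclusion is Proposition~\ref{nec}. Conversely, take a jet in $\cR_k(p)$ and extend it to $j\in\cR_{k+1}(p)$. Choose $b\in\cP_{k+1}(\Lambda^{2,1})$ with $\db b=z_1^k\sigma_0$. By Lemma~\ref{solve}(ii), there is $h$ with $(b,h)\in g_{k+1}$. Then $j+(b,h)$ is a second extension in $\cR_{k+1}(p)$. By \eqref{change}, the $k$-jets of $\lambda$ for the two extensions differ by $z_1^k$, so at least one of them is non-zero. Theorem~\ref{gold}, applied to that extension, gives a real-analytic solution with $\lambda\not\equiv0$.

(iii) The set $\cR_k(p)$ is an iterated affine bundle over $\mathrm{GL}(6,\mathbb R)/\mathrm U(3)$, of dimension $d_k=\sum_{l\le k}\dim g_l$. By \eqref{hilb}, $\sum d_kt^k=P(t)(1-t)^{-7}$, which is the stated formula.

By the Newlander--Nirenberg theorem, the group of $(k+1)$-jets of diffeomorphisms fixing $p$ acts transitively on the $k$-jets of complex structures. The stabilizer consists of the holomorphic jets. Adding the metric, we see that the $k$-jets of Hermitian structures form a manifold of dimension
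$$e_k=6\binom{k+7}6-6\binom{k+4}3+9\binom{k+6}6,\qquad\sum_{k\ge0}e_kt^k=\frac{27-18t+6t^2}{(1-t)^7}.$$
Consequently,
$$\sum_{k\ge0}(e_k-d_k)t^k=\frac{-2t+10t^2+2t^3+4t^4+4t^5+\cdots}{(1-t)^6},$$
where all further coefficients of the numerator equal $4$. For $k=0,1,2$, the difference $e_k-d_k$ equals $0,-2,-2$. For $k\ge3$ it is at least $10\binom{k+3}5-2\binom{k+4}5$, which is positive because $\frac{k+4}{k-1}<5$.
\end{proof}

\section{The zero set of the Nijenhuis tensor}\label{s:zero}

We turn to the construction of structures whose Nijenhuis tensor has a prescribed zero set. The main point is that a $3$-form with a pole can be made decomposable by adding a smooth real form. All families below depend smoothly on a small real parameter $\e$, and a dot denotes the derivative at $\e=0$.

Near a point $x$ of a six-manifold, let $f$ be a smooth complex function with nowhere dense zero set, let $\Xi_\e$ be complex volume forms, and let $R_\e$ be smooth complex $3$-forms. We assume that
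\begin{equation}\label{hyp}
\Xi_0+fR_0\ \text{is decomposable},\qquad (fR_0)(x)=0,
\end{equation}
and we put $\Phi_\e:=f^{-1}\Xi_\e+R_\e$ on $\{f\ne0\}$. Norms are taken with respect to any fixed metric.

\begin{lem}\label{ift}
On a neighbourhood of $x$ there is a family of smooth real $3$-forms $\tau_\e$, with $\tau_0=0$, such that $\Xi_\e+f(R_\e+\tau_\e)$ is decomposable. Moreover, there is $\delta>0$ such that, at each point where $f\ne0$, $\tau_\e$ is the only real $3$-form of norm less than $\delta$ for which $\Phi_\e+\tau_\e$ is decomposable.
\end{lem}

\begin{proof}
We take types with respect to $\Xi_\e=\alpha_1\wedge\alpha_2\wedge\alpha_3$. A $3$-form $T$ with $T^{3,0}=c\,\Xi_\e$, $c\ne0$, is decomposable if and only if
$$T=c\,(\alpha_1+\mu_1)\wedge(\alpha_2+\mu_2)\wedge(\alpha_3+\mu_3)$$
for some $(0,1)$-forms $\mu_j$. The triple $(\mu_j)$ corresponds to $c^{-1}T^{2,1}$ under a linear isomorphism. Hence $T$ is decomposable if and only if
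$$T^{1,2}=c^{-1}Q_2(T^{2,1}),\qquad T^{0,3}=c^{-2}Q_3(T^{2,1}),$$
where $Q_2,Q_3$ are homogeneous complex polynomial maps of degrees $2$ and $3$, depending smoothly on the point and on $\e$.

For a real $3$-form $\tau$ at a point $y$, put $V:=R_\e+\tau$ and write $V^{3,0}=v\,\Xi_\e$. Near $(y,\e,\tau)=(x,0,0)$ we have $1+fv\ne0$, so we can define the smooth map
$$G(y,\e,\tau):=V^{1,2}+V^{0,3}-\frac{f\,Q_2(V^{2,1})}{1+fv}-\frac{f^2\,Q_3(V^{2,1})}{(1+fv)^2}.$$
If $G=0$, then $\Xi_\e+fV$ is decomposable, and the converse holds where $f\ne0$. By \eqref{hyp} and density, $G(y,0,0)=0$ for all $y$ near $x$.

At $x$, either $f$ or $R_0$ vanishes. In both cases the derivative of $G$ with respect to $\tau$ at $(x,0,0)$ is $\tau\mapsto\tau^{1,2}+\tau^{0,3}$. This is an isomorphism from the real $3$-forms onto $\Lambda^{1,2}\oplus\Lambda^{0,3}$. Both claims now follow from the finite-dimensional implicit function theorem.
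\end{proof}

By \eqref{hyp}, $\Xi_0+fR_0$ is a complex volume form near $x$. Let $J$ be its almost complex structure, let $\omega$ be compatible with $J$, and put $\sigma=\frac12\omega^2$.

\begin{lem}\label{build}
Assume that $d\Phi_\e=\e\sigma$ and that $\dot\Phi$ has type $(3,0)+(2,1)$ with respect to $J$. Then, near $x$ and for small $\e$, the forms
$$\Omega_\e:=\Xi_\e+f(R_\e+\tau_\e),\qquad\sigma_\e:=\sigma+\e^{-1}d\tau_\e$$
define a smooth family of balanced quasi-integrable structures $(J_\e,\omega_\e)$, equal to $(J,\omega)$ at $\e=0$. With respect to $\Omega_\e$, we have $\lambda=\e f$.
\end{lem}

\begin{proof}
Where $f\ne0$, the form $\dot\Phi+\dot\tau$ is tangent at $\Phi_0$ to the cone of decomposable forms, so it has type $(3,0)+(2,1)$. The same is then true of the real form $\dot\tau$, which must therefore vanish. Hence $\sigma_\e$ extends smoothly to $\e=0$, with value $\sigma$. It is closed, because $\sigma$ is exact on a dense open set.

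For small $\e$, the form $\Omega_\e$ is a complex volume form and defines $J_\e$. Where $f\neq0$ we have $d(f^{-1}\Omega_\e)=\e\sigma_\e$. For $\e\ne0$, the real form $\sigma_\e$ thus has no $(1,3)$-part with respect to $J_\e$, so it has type $(2,2)$. By continuity, this also holds at the zeros of $f$. Since $\sigma_\e$ is positive for small $\e$, it equals $\frac12\omega_\e^2$ for a unique positive $(1,1)$-form $\omega_\e$. Finally, where $f\ne0$,
$$d\Omega_\e=f^{-1}df\wedge\Omega_\e+\e f\sigma_\e.$$
It follows that $(d\Omega_\e)^{2,2}=\e f\sigma_\e$ everywhere, that is, $A=0$ and $\lambda=\e f$.
\end{proof}

\begin{prop}\label{sing}
Let $f\not\equiv0$ be a holomorphic function near $0\in\mathbb C^3$. On a neighbourhood of $0$ there is a balanced quasi-integrable structure whose Nijenhuis tensor vanishes exactly on $\{f=0\}$.
\end{prop}

\begin{proof}
The $(2,1)$-form $b:=-\frac i4\sum\bar z_j\,dz_j\wedge\omega_0$ satisfies $db=\sigma_0$. Apply Lemma~\ref{build} with $\Xi_\e=dz_1\wedge dz_2\wedge dz_3$ and $R_\e=\e b$, and fix a small $\e\ne0$.
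\end{proof}

\section{The projective case}\label{s:proj}

In this last section we prove Theorems~\ref{proj} and~\ref{fano}. We construct a global family $\Phi_\e$ on $X\setminus D$ which satisfies the hypotheses of Lemma~\ref{build} near every point of $X$.

Let $\iota:D\to X$ be the inclusion, and let $s\in H^0(X,K_X^{-1})$ be a section with divisor $D$. Then $\Psi:=s^{-1}$ is a closed nowhere vanishing $(3,0)$-form on $X\setminus D$. In holomorphic coordinates $(z,w)=(z,w_1,w_2)$ with $D=\{z=0\}$, write
$$\Psi=i\,F(z,w)\,\frac{dz}z\wedge dw_1\wedge dw_2.$$
The local expressions $F(0,w)\,dw_1\wedge dw_2$ define a nowhere vanishing holomorphic $2$-form $\xi_0$ on $D$, which is a multiple of the Poincar\'e residue. Fix a Hermitian metric on $K_X^{-1}$ and put $\beta:=i\,\partial\log|s|^2$. Locally, $\beta-i\,dz/z$ is smooth.

\begin{lem}\label{retr}
There is a smooth retraction $\pi$ of a neighbourhood of $D$ onto $D$ with the following properties:
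\begin{enumerate}
\item[\normalfont(i)] the form $\Psi-\beta\wedge\pi^*\xi_0$ extends smoothly across $D$;
\item[\normalfont(ii)] if $\xi$ is a smooth $2$-form on $D$ with $\xi^{0,2}=0$, then $\beta\wedge(\pi^*\xi)^{0,2}$ extends smoothly across $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $X$ in a projective space, and let $\pi$ be the restriction to $X$ of the nearest point projection onto $D$ for the Fubini--Study metric. The fibres of this projection are open subsets of projective subspaces of codimension two transverse to $D$. Near $D$, the fibres of $\pi$ are therefore complex curves transverse to $D$.

Put $w':=w\circ\pi$. In the smooth coordinates $(z,w')$, the map $w$ is holomorphic in $z$ and equals $w'$ at $z=0$. Hence $w'=w+zq$ with $q$ smooth, and
$$dw'=dw+q\,dz+z\,dq.$$
Since $F$ is holomorphic, $F(z,w)-F(0,w')$ is also $z$ times a smooth function. It follows that $dz\wedge(F\,dw_1\wedge dw_2-\pi^*\xi_0)$ is $z$ times a smooth form, which proves (i). For (ii), each term of $\pi^*\xi$ contains a factor $dw'_j$, whose $(0,1)$-part is $z\,\db q_j$.
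\end{proof}

Let $\chi$ be a cut-off function, supported in the domain of $\pi$ and equal to $1$ near $D$. The form $d(\chi\beta)$ extends smoothly to $X$. If $\xi$ and $\zeta$ are closed $2$-forms on $D$ and on $X$ respectively, then Stokes' theorem on the complement of a thin tube around $D$ gives
$$\int_Xd(\chi\beta)\wedge\pi^*\xi\wedge\zeta=2\pi\int_D\xi\wedge\zeta.$$
In terms of the Gysin map $\iota_*:H^2(D)\to H^4(X)$, this means that
\begin{equation}\label{gysin}
[d(\chi\beta)\wedge\pi^*\xi]=2\pi\,\iota_*[\xi].
\end{equation}
By Lemma~\ref{retr}(i), the form $\Psi-\chi\beta\wedge\pi^*\xi_0$ is smooth on $X$. Hence $\iota_*[\xi_0]=0$, and by conjugation $\iota_*[\bar\xi_0]=0$.

\begin{proof}[Proof of Theorem~\ref{proj}]
Assume (ii), and let $\e\ne0$. On $X\setminus D$ there is a unique $(3,0)$-form $\Omega$ for $J_\e$ with $\lambda=1$. By \eqref{onshell} it has $\kappa=0$. Since $\theta=0$, equation \eqref{dOmega} reads $d\Omega=\frac12\omega_\e^2$. The periods of $\omega_\e^2$ on $X\setminus D$ thus vanish, and letting $\e\to0$ gives (i).

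Conversely, assume (i), and put $\sigma=\frac12\omega^2$. The sequence
$$H^2(D)\xrightarrow{\ \iota_*\ }H^4(X)\longrightarrow H^4(X\setminus D)$$
is exact, and $\iota_*$ is a real morphism of Hodge structures of bidegree $(1,1)$. Hence $[\sigma]=2\pi\,\iota_*\eta$ for some $\eta\in H^{1,1}(D,\mathbb R)$.

We first deform the residue. Choose $c\in\mathbb R$ with $\eta^2=2c\,[\xi_0]\cdot[\bar\xi_0]$. The classes $[\xi_0]+\e\eta-c\e^2[\bar\xi_0]$ then have square zero. By the local Torelli theorem, the period map identifies the base of the universal deformation of a K3 surface with an open subset of the period quadric \cite[Chapter VIII]{BHPV04}. Trivializing this deformation differentiably, we obtain a smooth family of closed $2$-forms $\xi_\e$ on $D$, starting at $\xi_0$, with
$$\xi_\e\wedge\xi_\e=0,\qquad[\xi_\e]=[\xi_0]+\e\eta-c\e^2[\bar\xi_0].$$
Each $\xi_\e$ is decomposable. Differentiating the first equation gives $\dot\xi^{0,2}=0$.

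By \eqref{gysin}, the form $d(\chi\beta)\wedge\pi^*(\xi_\e-\xi_0)$ is cohomologous to $\e\sigma$. Hodge theory provides a smooth family of smooth $3$-forms $C_\e$ on $X$, with $C_0=0$, such that
$$\Phi'_\e:=\Psi+\chi\beta\wedge\pi^*(\xi_\e-\xi_0)+C_\e$$
satisfies $d\Phi'_\e=\e\sigma$ on $X\setminus D$.

We next adjust the type of the first variation. Let $E$ be the sum of the $(1,2)$ and $(0,3)$ components of $\dot\Phi'$. Since $\beta$ has type $(1,0)$, Lemma~\ref{retr}(ii) shows that $E$ is smooth on $X$. The form $dE$ has type $(2,2)+(1,3)$. On the other hand, $dE=\sigma-d(\dot\Phi'-E)$ has no $(1,3)$-part. Thus $dE$ is an exact $(2,2)$-form, and the $\partial\db$-lemma gives $dE=d\partial u$ for a smooth $(1,1)$-form $u$. We set
$$\Phi_\e:=\Phi'_\e-\e(E-\partial u).$$
Then $\Phi_0=\Psi$ and $d\Phi_\e=\e\sigma$, and $\dot\Phi$ has type $(3,0)+(2,1)$.

We claim that $\Phi_\e$ has the form considered in Section~\ref{s:zero} near each $x\in X$. If $x\notin D$, take
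$$f=1,\qquad\Xi_\e=\Psi,\qquad R_\e=\Phi_\e-\Psi.$$
If $x\in D$, take
$$f=z,\qquad\Xi_\e=z\beta\wedge\pi^*\xi_\e,\qquad R_\e=\Phi_\e-\beta\wedge\pi^*\xi_\e.$$
In the second case, $R_\e$ is smooth near $x$ by Lemma~\ref{retr}(i). The form $\Xi_\e$ is smooth and decomposable, and $\Xi_0$ agrees at $x$ with the complex volume form $z\Psi$. So $\Xi_\e$ is a complex volume form near $x$ for small $\e$. In both cases $\Xi_0+fR_0=f\Psi$ and $(fR_0)(x)=0$, so \eqref{hyp} holds.

Cover $X$ by finitely many open sets, each relatively compact in a neighbourhood given by Lemmas~\ref{ift} and~\ref{build}. For small $\e$, all the local forms $\tau_\e$ have norm smaller than all the corresponding constants $\delta$. By uniqueness, they agree on overlaps outside $D$, and hence everywhere by continuity. The structures of Lemma~\ref{build} are determined by $\Phi_\e+\tau_\e$ and $\sigma_\e$, so they glue to a family $(J_\e,\omega_\e)$ on $X$. Since $\lambda=\e f$ in each chart, for $\e\neq0$ the Nijenhuis tensor vanishes exactly on $D$.
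\end{proof}

\begin{proof}[Proof of Theorem~\ref{fano}]
Suppose that $(J,\omega)$ is a limit of non-integrable quasi-integrable structures. By Proposition~\ref{nec} and continuity, $d\theta$ has type $(1,1)$. The $\partial\db$-lemma gives $d\theta=i\partial\db u$ for a real function $u$. By \eqref{lee} we have $i\partial\db u\wedge\sigma=0$, so $u$ is constant by the maximum principle. Hence $\theta$ is closed. Since $b_1(X)=0$, we can write $\theta=dv$, and then $e^{-v/2}\omega$ is balanced.

For the converse, conformal invariance allows us to assume that $\omega$ is balanced. By Shokurov's theorem \cite{Sho80}, $X$ has a smooth anticanonical divisor $D$, and this divisor is a K3 surface. The complement $X\setminus D$ is a smooth affine threefold, so $H^4(X\setminus D,\mathbb R)=0$ \cite{AF59}. The conclusion follows from Theorem~\ref{proj}.
\end{proof}

\begin{ex}
Let $D\subset\mathbb{CP}^3$ be any smooth quartic surface. By Theorem~\ref{proj}, the Fubini--Study structure deforms through balanced almost Hermitian structures $(J_\e,\omega_\e)$ which admit a Hermitian connection with skew-symmetric torsion and whose Nijenhuis tensor, for $\e\ne0$, vanishes exactly on $D$. In particular, the standard homotopy class of almost complex structures on $\mathbb{CP}^3$ contains non-integrable quasi-integrable structures.
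\end{ex}

\end{document}
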